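\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fld}{\mathbb{F}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The minimum rank problem over the finite field of order 2:\\
a sharp bound for every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett, Grout, and Loewy showed by a long case analysis that a minimal
forbidden subgraph for minimum rank at most 3 over the field of order~2
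has at most 8 vertices.  We give a short proof, which needs only
elementary linear algebra and examines no particular graph.  It shows,
for every $k$, that a minimal forbidden subgraph for minimum rank at most
$k$ over this field has at most $2k+2$ vertices.  The bound is attained
for every $k$.  We end by describing what the argument gives over other
fields.
\end{abstract}

{\small
\noindent\textbf{AMS Subject Classification:} 05C50 (Primary); 05C75,
15A03 (Secondary).

\medskip
\noindent\textbf{Key words and phrases:} Minimum rank, Forbidden
subgraph, Symmetric matrix, Null space, Field of two elements.\par}

\section{Introduction}

Let $F$ be a field and $G$ a finite simple graph with vertex set $V(G)$.
A symmetric matrix over $F$, with rows and columns indexed by $V(G)$,
belongs to $S(F,G)$ when its nonzero off-diagonal entries occur exactly
at the edges of $G$; its diagonal is arbitrary.  The \emph{minimum rank}
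of $G$ over $F$ is
\[
  \mr(F,G)=\min\{\rank A \mid A\in S(F,G)\}.
\]
See \cite{FH} for a survey.  Deleting a vertex cannot increase the
minimum rank, so the graphs of minimum rank at most $k$ can be described
by the induced subgraphs they avoid.

\begin{definition}
Let $k\geq 0$.  A graph $G$ is a \emph{minimal forbidden subgraph} for
minimum rank at most $k$ over $F$ if $\mr(F,G)>k$, while
$\mr(F,G-v)\leq k$ for all $v\in V(G)$.  As in \cite{BGL}, the set of
these graphs is denoted by $\F_{k+1}(F)$.
\end{definition}

\begin{observation}\label{obs:forbidden}
A graph has minimum rank greater than $k$ over $F$ exactly when one of
its induced subgraphs lies in $\F_{k+1}(F)$.
\end{observation}

\begin{example}\label{ex:matching}
Let $G=(k+1)K_2$, the union of $k+1$ disjoint edges.  A matrix in
$S(F,G)$ is a direct sum of $k+1$ nonzero blocks, so its rank exceeds
$k$.  For any vertex $v$, the direct sum of $k$ all-ones $2\times2$
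blocks and a $1\times1$ zero block is a matrix of rank $k$ in
$S(F,G-v)$.  Hence $\F_{k+1}(F)$ contains a graph on $2k+2$ vertices.
\end{example}

Barrett, van der Holst, and Loewy \cite{BHL1,BHL2} found the forbidden
subgraphs for $k=2$.  Over $\Fld_2$ there are seven, and the largest have
6 vertices.  Ding and Kotlov \cite{DK} proved that, when $F$ is finite, no
graph in $\F_{k+1}(F)$ has more than $(|F|^k/2+1)^2$ vertices.  For
$F=\Fld_2$ and $k=3$ this number is 25.  The main theorem of Barrett,
Grout, and Loewy \cite{BGL} lowers it to the sharp value 8, and this
allowed them to list $\F_4(\Fld_2)$ by computer.  Their proof
\cite[Sections 2--9]{BGL} starts from the seven graphs in $\F_3(\Fld_2)$,
finds all matrices of minimum rank for each, and works through the ways
in which further vertices can prevent these matrices from being extended.

Later, Grout \cite{Grout} described the graphs of minimum rank at most
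$k$ over a finite field as blowups of explicit graphs.  Buchanan,
Purcell, and Rombach \cite{BPR} showed that, for odd $k$, the set
$\F_{k+1}(\Fld_2)$ also characterizes the graphs with subgraph
complementation number at most $k$.  The bound $2k+2$ is known for the
minimal forbidden subgraphs of two parameters that bound minimum rank
from below: the maximum cut-rank \cite[Section 6]{NO}, and the number of
vertices minus the zero forcing number \cite{Alfaro}.  For minimum rank
itself, we know of no second proof of the theorem of \cite{BGL} and of no
sharp bound for $k\geq4$.

In this paper we prove that every graph in $\F_{k+1}(\Fld_2)$ has at most
$2k+2$ vertices (Theorem~\ref{thm:main}).  The case $k=3$ is the theorem
of \cite{BGL}.  The proof depends on none of the results above.

Our approach is to study null spaces.  Over $\Fld_2$, two matrices for
the same graph differ only on the diagonal, and their null vectors are
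orthogonal on the set of positions where they differ.  We compare an
arbitrary matrix for a minimal forbidden subgraph $G$ with one that has
rank at most $k$ on $G-v$, and deduce that a space of null vectors of
dimension $d$ must involve at least $2d$ vertices.  Thus the nullity is
at most half the number of vertices, which leads to the bound.

\section{General lemmas}\label{sec:general}

Until Section~\ref{sec:other}, all vectors and matrices are over
$\Fld_2$, and we usually omit the field, writing $S(G)$, $\mr(G)$, and
$\F_{k+1}$.  Coordinates are indexed by a finite set $V$, which is $V(G)$
when a graph $G$ is given.  The null space of a matrix $A$ is $\ker A$.

\subsection{Definitions}

\begin{definition}
Let $U$ be a subspace of $\Fld_2^V$ and let $X\subseteq V$.  The
\emph{support} of $U$ is
\[
  \supp U=\{i\in V \mid u_i\neq0 \text{ for some } u\in U\}.
\]
Write $u[X]$ for the restriction of a vector $u$ to the coordinates in
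$X$, and put
\[
  U[X]=\{u[X] \mid u\in U\},\qquad U^0_X=\{u\in U \mid u[X]=0\}.
\]
Let $D_X$ be the diagonal matrix whose $(i,i)$ entry is 1 for $i\in X$
and 0 otherwise.
\end{definition}

The rank--nullity theorem, applied to the map $u\mapsto u[X]$, gives the
following.

\begin{observation}\label{obs:dim}
$\dim U=\dim U[X]+\dim U^0_X$.
\end{observation}

\subsection{Lemmas}

The first lemma bounds the effect of changing diagonal entries.  It rests
on the familiar computation by which eigenvectors of a symmetric matrix
are shown to be orthogonal.

\begin{lemma}\label{lem:diagonal}
Let $B$ be a symmetric matrix, let $X\subseteq V$, and let $U$ be a
subspace of $\ker(B+D_X)$.  Then
\[
  \rank(B+D_X)\leq \rank B+|X|-2\dim U[X].
\]
\end{lemma}

\begin{proof}
Let $K=\ker B$ and $L=\ker(B+D_X)$.  For $x\in K$ and $y\in L$,
\[
  \sum_{i\in X}x_iy_i=x^TD_Xy=x^T(B+D_X)y-(Bx)^Ty=0.
\]
The dot product on $\Fld_2^X$ is nondegenerate, so
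$\dim K[X]+\dim L[X]\leq|X|$.  Also $K^0_X=L^0_X$, because $D_X$
annihilates every vector that vanishes on $X$.  By
Observation~\ref{obs:dim},
\begin{align*}
  \rank(B+D_X)-\rank B&=\dim K-\dim L\\
  &=\dim K[X]-\dim L[X]\leq|X|-2\dim L[X].
\end{align*}
Since $U[X]\subseteq L[X]$, the lemma follows.
\end{proof}

The second lemma consists of standard facts about deleting a row and
column of a symmetric matrix (compare \cite{Nylen}).  It is the only
place where the minimality of $G$ is used.

\begin{lemma}\label{lem:vertex}
Let $G\in\F_{k+1}$ and $v\in V(G)$.  There are two matrices $B\in S(G)$,
differing only in the $(v,v)$ entry, both of which satisfy
\[
  \rank B\leq k+2\qquad\text{and}\qquad v\notin\supp(\ker B).
\]
\end{lemma}

\begin{proof}
Take $C\in S(G-v)$ of rank at most $k$, and extend it to $B\in S(G)$ with
either value of $b_{vv}$.  One row and one column have been added, so
$\rank B\leq k+2$.  Suppose that $Bx=0$ with $x_v\neq0$.  Then column $v$
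of $B$ is a linear combination of the other columns and, by symmetry, row
$v$ is a linear combination of the other rows.  Deleting this column and
then this row leaves the rank unchanged.  So $\rank B=\rank C\leq k$,
contrary to $\mr(G)>k$.
\end{proof}

\section{Null spaces for graphs in $\F_{k+1}(\Fld_2)$}\label{sec:null}

We now combine the two lemmas by copying part of the diagonal of one
matrix into another.  Overwriting one solution with part of another is a
common device in combinatorial optimization; the persistency theorem of
Nemhauser and Trotter \cite{NT} is a well-known instance.

\begin{proposition}\label{prop:support}
Let $G\in\F_{k+1}$ and write $\mr(G)=k+1+s$, where $s\geq0$.  If
$A\in S(G)$ and $U$ is a nonzero subspace of $\ker A$, then
\[
  |\supp U|\geq 2\dim U+s.
\]
\end{proposition}

\begin{proof}
We use induction on $\dim U$.  Pick $v\in\supp U$, let $B$ be one of the
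two matrices given by Lemma~\ref{lem:vertex}, and let
\[
  X=\{i\in\supp U \mid a_{ii}\neq b_{ii}\}.
\]
The two choices of $B$ give sets $X$ that differ in exactly the element
$v$.  Choose the one for which $|X|\equiv s\pmod 2$.

The matrix $B+D_X$ lies in $S(G)$ and agrees with $A$ in every column
indexed by $\supp U$.  Hence $U\subseteq\ker(B+D_X)$, and
Lemma~\ref{lem:diagonal} gives
\[
  k+1+s\leq\rank(B+D_X)\leq k+2+|X|-2\dim U[X].
\]
Thus $|X|-2\dim U[X]\geq s-1$.  The left side has the same parity as $s$,
so
\begin{equation}\label{eq:X}
  |X|\geq2\dim U[X]+s.
\end{equation}

Since $v$ lies in $\supp U$ but not in $\supp(\ker B)$, we have
$U\not\subseteq\ker B$.  Therefore $X$ is a nonempty subset of $\supp U$,
and $U^0_X$ is a proper subspace of $U$.  It follows that
\begin{equation}\label{eq:rest}
  |\supp U^0_X|\geq2\dim U^0_X,
\end{equation}
trivially if $U^0_X$ is zero and by induction otherwise.  The sets $X$
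and $\supp U^0_X$ are disjoint subsets of $\supp U$.  Adding \eqref{eq:X}
and \eqref{eq:rest} and using Observation~\ref{obs:dim} completes the
proof.
\end{proof}

\section{The order of graphs in $\F_{k+1}(\Fld_2)$}\label{sec:order}

\begin{theorem}\label{thm:main}
For every $k\geq0$, each graph in $\F_{k+1}(\Fld_2)$ has at most $2k+2$
vertices, and this bound is attained.
\end{theorem}

\begin{proof}
Suppose that $G\in\F_{k+1}$ has $n\geq2k+3$ vertices.  Since $n>k+2$, both
null spaces considered below are nonzero.

If $\mr(G)=k+1$, take $A\in S(G)$ of rank $k+1$.
Proposition~\ref{prop:support} gives
\[
  n\geq|\supp(\ker A)|\geq2(n-k-1).
\]
If $\mr(G)\geq k+2$, take $B$ as in Lemma~\ref{lem:vertex} for any vertex
$v$.  Proposition~\ref{prop:support}, now with $s\geq1$, gives
\[
  n-1\geq|\supp(\ker B)|\geq2(n-k-2)+1.
\]
Either inequality says that $n\leq2k+2$, a contradiction.
Example~\ref{ex:matching} shows that the bound is attained.
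\end{proof}

Setting $k=3$, we recover the main theorem of \cite{BGL}.

\begin{corollary}\label{cor:eight}
The largest number of vertices of a graph in $\F_4(\Fld_2)$ is $8$.
\end{corollary}

With this bound, listing $\F_4(\Fld_2)$ is a finite computation.
Barrett, Grout, and Loewy tested all graphs on at most 8 vertices by
computer and found that 62 of them belong to $\F_4(\Fld_2)$
\cite[Section 10 and Appendix A]{BGL}.  That search is independent of
their proof of the bound, and we have not repeated it.
Corollary~\ref{cor:eight} shows that the list it produces is complete.
By Observation~\ref{obs:forbidden}, the graphs of minimum rank at most 3
over $\Fld_2$ are therefore those containing none of the 62 as an induced
subgraph.

\section{Other fields}\label{sec:other}

Theorem~\ref{thm:main} does not hold for all fields.  For instance,
$K_{3,3,3}$ has 9 vertices and belongs to $\F_3(\mathbb{R})$
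\cite[Theorem 6]{BHL1}.  What our proof needs from $\Fld_2$ is that the
graph determines the off-diagonal entries of the matrix.  If those
entries are prescribed, any field will do.  For a symmetric matrix $M$
over $F$, let $r(M)$ be the least rank of a matrix over $F$ that agrees
with $M$ off the diagonal.

\begin{theorem}
Let $M$ be a symmetric matrix over any field $F$.  If $r(N)\leq k$ for
every principal submatrix $N$ of order at most $2k+2$, then $r(M)\leq k$.
\end{theorem}

\begin{proof}
Suppose that $r(M)>k$, and let $N$ be a smallest principal submatrix with
$r(N)>k$.  Repeat Sections~\ref{sec:general}--\ref{sec:order} with $r(N)$
in place of $\mr(G)$, and with the matrices that agree with $N$ off the
diagonal in place of $S(G)$.  Lemma~\ref{lem:diagonal} remains true when
$D_X$ is any diagonal matrix with nonzero entries $d_i$ exactly at the
positions $i\in X$, since the form $\sum_{i\in X}d_ix_iy_i$ is
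nondegenerate on $F^X$.  The proof of Lemma~\ref{lem:vertex} works for
every value of $b_{vv}$.  In Proposition~\ref{prop:support}, fix the
parity of $|X|$ by choosing $b_{vv}=a_{vv}$ or $b_{vv}=a_{vv}+1$, and
take $d_i=a_{ii}-b_{ii}$ for $i\in X$.  The rest is unchanged and shows
that $N$ has order at most $2k+2$, contrary to the hypothesis.
\end{proof}

A related question arises in factor analysis, where a real matrix is to
be written as a positive definite diagonal matrix plus a positive
semidefinite matrix of rank at most $k$.  Drton and Xiao \cite{DX},
following Drton, Sturmfels, and Sullivant \cite{DSS}, proved that
principal submatrices of order $2k+2$ decide this when $k\leq2$, and they
conjectured the same for all $k$.  Draisma \cite{Draisma} proved a
finiteness theorem, without an explicit order, for the Zariski closure of
this set of matrices.  Our argument does not address the positivity
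conditions.

\begin{thebibliography}{BvdHL05}

\bibitem[A+26]{Alfaro}
C.~A. Alfaro, M.~D. Barrus, S.~G. G\'omez-Galicia,
T.~I. Hoekstra-Mendoza, M.~Licona, J.~C.-H. Lin, J.~P. Serrano, and
R.~R. Villagr\'an.
The forbidden structure for zero forcing number.
arXiv:2608.27972, 2026.

\bibitem[BGL09]{BGL}
W.~Barrett, J.~Grout, and R.~Loewy.
The minimum rank problem over the finite field of order 2: minimum
rank~3.
\emph{Linear Algebra Appl.}, 430:890--923, 2009.  arXiv:math/0612331.

\bibitem[BvdHL04]{BHL1}
W.~Barrett, H.~van der Holst, and R.~Loewy.
Graphs whose minimal rank is two.
\emph{Electron. J. Linear Algebra}, 11:258--280, 2004.

\bibitem[BvdHL05]{BHL2}
W.~Barrett, H.~van der Holst, and R.~Loewy.
Graphs whose minimal rank is two: the finite fields case.
\emph{Electron. J. Linear Algebra}, 14:32--42, 2005.

\bibitem[BPR22]{BPR}
C.~Buchanan, C.~Purcell, and P.~Rombach.
Subgraph complementation and minimum rank.
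\emph{Electron. J. Combin.}, 29(1):P1.38, 2022.

\bibitem[DK06]{DK}
G.~Ding and A.~Kotlov.
On minimal rank over finite fields.
\emph{Electron. J. Linear Algebra}, 15:210--214, 2006.

\bibitem[Dra10]{Draisma}
J.~Draisma.
Finiteness for the $k$-factor model and chirality varieties.
\emph{Adv. Math.}, 223:243--256, 2010.  arXiv:0811.3503.

\bibitem[DSS07]{DSS}
M.~Drton, B.~Sturmfels, and S.~Sullivant.
Algebraic factor analysis: tetrads, pentads and beyond.
\emph{Probab. Theory Related Fields}, 138:463--493, 2007.
arXiv:math/0509390.

\bibitem[DX10]{DX}
M.~Drton and H.~Xiao.
Finiteness of small factor analysis models.
\emph{Ann. Inst. Statist. Math.}, 62:775--783, 2010.  arXiv:0908.1736.

\bibitem[FH07]{FH}
S.~M. Fallat and L.~Hogben.
The minimum rank of symmetric matrices described by a graph: a survey.
\emph{Linear Algebra Appl.}, 426:558--582, 2007.

\bibitem[Gro10]{Grout}
J.~Grout.
The minimum rank problem over finite fields.
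\emph{Electron. J. Linear Algebra}, 20:691--716, 2010.  arXiv:0801.2987.

\bibitem[NT75]{NT}
G.~L. Nemhauser and L.~E. Trotter, Jr.
Vertex packings: structural properties and algorithms.
\emph{Math. Programming}, 8:232--248, 1975.

\bibitem[NO19]{NO}
H.-T. Nguyen and S.~Oum.
The average cut-rank of graphs.
arXiv:1906.02895, 2019.

\bibitem[Nyl96]{Nylen}
P.~M. Nylen.
Minimum-rank matrices with prescribed graph.
\emph{Linear Algebra Appl.}, 248:303--316, 1996.

\end{thebibliography}

\end{document}
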